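# Renewal Inversion and the Exact Solution of the Long Indel Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the finite-time alignment probabilities of the long indel model of sequence evolution, in which runs of residues are inserted and deleted and these events may overlap. The distances between marked residues evolve as independent killed Markov chains on the positive integers. For arbitrary indel length distributions, all alignment probabilities follow from these chains by a division of formal power series. For geometric lengths we obtain the Laplace transforms of the chains in closed form, in terms of Gauss and Tricomi functions, for all parameter values. This solves the general geometric indel model. We also derive the exact tail of long one-sided gaps, which shows that a finite-state pair hidden Markov model reproduces the model only when all indels have length one.

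## 1. Introduction

Statistical alignment assigns to a pair of biological sequences a likelihood derived from a Markov model of their evolution. Thorne, Kishino and Felsenstein [1] solved the model in which residues are inserted and deleted one at a time, now called TKF91. Real insertions and deletions (*indels*) often involve many residues, which leads to the *long indel model* of Miklós, Lunter and Holmes [2]. Its basic case, with geometrically distributed lengths, is the *general geometric indel* (GGI) model [3]. One deletion can remove both ancestral and inserted residues, so the descendants of different residues are no longer independent. Finding the finite-time alignment probabilities is a long-standing problem, reviewed in [4]. To our knowledge, only approximations and special cases are available.

In this paper we obtain three results. Firstly, for arbitrary length distributions, we express every alignment probability through two Markov chains on the positive integers. We call this step *renewal inversion*. Secondly, we solve both chains for the GGI model. Thirdly, we decide when the GGI model has an exact finite-state description.

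### 1.1 Relation to previous work

Miklós, Lunter and Holmes [2] showed that the probability of an alignment is a product of factors, one for each gap between surviving ancestral residues. They approximated the factors by summing over histories with few events. Ezawa [5] studied this factorization in greater generality. He also computed numerically the factors for gaps containing only insertions or only deletions, which form the first row and column of our matrix $P$. Levy Karin et al. [6] estimated the factors by simulation. The factorization is thus known, and our contribution is the evaluation of the factors.

A second line of work changes the model or approximates it. It includes indivisible fragments [7], long insertions with single-residue deletions, which Miklós and Toroczkai treated by generating functions [8], and approximating pair hidden Markov models [9, 10]. The most recent such approximations known to us are those of De Maio [11] and Holmes [3], whose parameters solve differential equations.

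Our tools are classical: the renewal equation [12], Laplace's method for recurrences with linear coefficients, and singularity analysis [13]. Section 6 follows the spectral approach of Karlin and McGregor [14], and its computation is close to those for associated Laguerre polynomials [15].

### 1.2 Overview of results and plan of the paper

Section 2 presents TKF91 in the form that we generalize. Section 3 defines the model and its distance chains. Section 4 proves the Renewal Inversion Theorem and derives a polynomial-time algorithm. Section 5 contains the closed-form solution of the GGI model, as explicit Laplace transforms inverted by one contour integral. Section 6 gives a real integral formula for equal insertion and deletion parameters. Section 7 treats long gaps and finite-state machines.

## 2. The blueprint: single-residue indels in the language of generating functions

In TKF91, each residue is deleted at rate $\mu$. A new residue appears at rate $\lambda$ to the right of each residue, and at the left end. Each ancestral residue therefore founds an independent linear birth-death process. Put

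$$B=\frac{\lambda(1-e^{(\lambda-\mu)t})}{\mu-\lambda e^{(\lambda-\mu)t}},\qquad A=\frac{\mu B}{\lambda},$$

with $B=\lambda t/(1+\lambda t)$ if $\lambda=\mu$. At time $t$, the size of a family has generating function $A+(1-A)(1-B)v/(1-Bv)$. The number of residues descended from the left end has generating function $(1-B)/(1-Bv)$ [1].

**Example 2.1.** Let $P_{mn}$ be the probability that the $m$-th ancestral residue survives and has position $n$. The residues to its left come from the left end and from $m-1$ families, so

$$P(u,v):=\sum_{m,n\ge1}P_{mn}u^mv^n=\frac{e^{-\mu t}(1-B)\,uv}{1-Au-Bv-(1-A-B)uv}.$$

Let $G_{mn}$ be the probability that, in addition, it is the first survivor. Decomposing at the first survivor gives $P=G+GP$. Hence $G=P/(1+P)$, a rational function.

The computation of $P$ used the independence of families, which fails for long deletions. We will see that the relation $G=P/(1+P)$ remains true, and that $P$ can be computed without tracking which residues are ancestral.

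## 3. The long indel model and its distance chains

### 3.1 Core definitions

**Definition 3.1.** Let $\lambda_k,\mu_k\ge0$ for $k\ge1$. Assume that $\lambda=\sum_k\lambda_k$, $\mu=\sum_k\mu_k$ and $\sum_kk\lambda_k$ are finite, and write $\mu_{>j}=\sum_{k>j}\mu_k$. A sequence of $\ell$ residues has $\ell+1$ *links*, one between any two neighbours and one at either end. The *long indel model* has two kinds of transitions.

- At each link, $k$ new residues are inserted at rate $\lambda_k$.
- Each residue starts at rate $\mu_k$ a deletion of itself and the next $k-1$ residues, or of as many as there are.

The *GGI model* is the case

$$\lambda_k=\lambda(1-x)x^{k-1},\qquad \mu_k=\mu(1-y)y^{k-1},\qquad \lambda,\mu>0,\quad 0\le x,y<1 .$$

**Definition 3.2.** Start from a sequence of length $\ell$, and let $\ell_t$ be the length at time $t$. The *alignment* $\mathcal A_t$ is the set of pairs $(i,j)$ such that the $i$-th ancestral residue is alive at time $t$ and has position $j$.

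Consider a final length $\ell'$ and a set $\mathcal A=\{(i_1,j_1),\dots,(i_r,j_r)\}\subset[1,\ell]\times[1,\ell']$ that is strictly increasing in both coordinates. Put $(i_0,j_0)=(0,0)$ and $(i_{r+1},j_{r+1})=(\ell+1,\ell'+1)$. The *steps* of $\mathcal A$ are

$$(m_h,n_h)=(i_h-i_{h-1},\,j_h-j_{h-1}),\qquad 1\le h\le r+1.$$

A step $(m,n)$ describes a gap with $m-1$ deleted and $n-1$ inserted residues. We omit letters. With independent substitutions and insertions drawn from equilibrium, they contribute the usual factors, and the likelihood follows by the dynamic programme of [2].

### 3.2 From sequences to distance chains

**Definition 3.3.** For $\varepsilon\in\{0,1\}$, the *distance chain* on $\{1,2,\dots\}$ has the rate matrix

$$Q^{(\varepsilon)}_{mn}=\begin{cases}m\lambda_{n-m},&n>m,\\ -(\lambda+\mu)m+\varepsilon\mu,&n=m,\\ n\mu_{m-n}+\varepsilon\mu_{>m-n},&n<m.\end{cases}$$

The rows of $Q^{(1)}$ sum to zero. Row $m$ of $Q^{(0)}$ sums to $-\sum_{j=0}^{m-1}\mu_{>j}$, and the deficit is a killing rate. We write $P^{(\varepsilon)}_{mn}(t)$ for the minimal transition functions, with $P=P^{(0)}$ and $E=P^{(1)}$. We write $\widehat P^{(\varepsilon)}_{mn}(s)$ for their Laplace transforms.

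Let $Y_t$ be the branching process that jumps from $m$ to $m+k$ at rate $m\lambda_k$. It has finite mean and dominates both chains, as well as the number of links in the model. Hence none of these processes explodes.

**Lemma 3.4.**

1. Let $\operatorname{Re}s>0$. If $f$ and $r$ are bounded and $(s-Q^{(\varepsilon)})f=r$, then $f_m=\sum_n\widehat P^{(\varepsilon)}_{mn}(s)\,r_n$.
2. If the rates $(\lambda_k)$ and $(\mu_k)$ are exchanged and have finite means, the matrix $P(t)$ is transposed.

*Proof.* For (1), apply Dynkin's formula up to the $J$-th jump and let $J\to\infty$. The remainder vanishes because the chain does not explode. For (2), the exchange transposes $Q^{(0)}$. The minimal transition function is a sum over finite paths, and reversing a path preserves its weight. ∎

**Lemma 3.5 (Block lemma).** In the notation of Definition 3.2,

$$\Pr(\mathcal A_t\supseteq\mathcal A,\ \ell_t=\ell')=P_{m_1n_1}(t)\cdots P_{m_rn_r}(t)\,E_{m_{r+1}n_{r+1}}(t).$$

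*Proof.* Mark the ancestral residues $i_1,\dots,i_r$, and kill the process when one of them is deleted. Cut the sequence immediately after each marked residue. This gives $r+1$ blocks. Let $N_h$ be the number of links in block $h$, where the link following a marked residue belongs to the next block. Initially $N_h=m_h$.

For $h\le r$, a block with $N_h=m$ has $m$ links and $m$ residues, the last of which is marked. Insertions increase $m$ by $k$ at rate $m\lambda_k$. A deletion of length $k$ started in the block avoids the marked residue for exactly $(m-k)_+$ starting points, and then decreases $m$ by $k$. Every other deletion started in the block kills the process. These are the rates $Q^{(0)}$.

The last block has $m$ links and $m-1$ residues. It passes to $n<m$ in two ways. A deletion of length $m-n$ may start at one of $n$ residues, or a longer deletion may start at the $n$-th residue and be cut off at the end. These are the rates $Q^{(1)}$.

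No deletion can enter another block without killing the process. Every rate thus depends on one coordinate only, and every transition changes one coordinate only. So $(N_1,\dots,N_{r+1})$ consists of independent distance chains, killed as soon as one of them is. The event in question is that this process is alive at time $t$ with value $(n_1,\dots,n_{r+1})$. ∎

## 4. Renewal inversion for alignment probabilities

Fix $t$. We identify an array $(P_{mn})$ with the formal series $\sum_{m,n\ge1}P_{mn}u^mv^n$. In this section, products are products of series.

**Theorem 4.1 (The Renewal Inversion Theorem).** For arbitrary rates, define

$$G=\frac{P}{1+P},\qquad H=\frac{E}{1+P}.$$

Then every alignment has probability

$$\Pr(\mathcal A_t=\mathcal A,\ \ell_t=\ell')=G_{m_1n_1}\cdots G_{m_rn_r}\,H_{m_{r+1}n_{r+1}}.\tag{1}$$

Moreover, let $0\le i\le\ell-m$. Given that the ancestral residue $i$ survives (no condition if $i=0$), $G_{mn}$ is the probability that the next survivor is residue $i+m$ and lies $n$ positions further right. In particular, $G_{mn}\ge0$ and $\sum_{m,n}G_{mn}\le1$.

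*Proof.* By inclusion-exclusion,

$$\Pr(\mathcal A_t=\mathcal A,\ \ell_t=\ell')=\sum_{\mathcal B\supseteq\mathcal A}(-1)^{|\mathcal B\setminus\mathcal A|}\Pr(\mathcal A_t\supseteq\mathcal B,\ \ell_t=\ell'),$$

where $\mathcal B$ runs over the strictly increasing subsets of $[1,\ell]\times[1,\ell']$. Choosing $\mathcal B$ means subdividing each step of $\mathcal A$ separately. By Lemma 3.5, the sum factorizes over the steps. A step $(m,n)$ other than the last contributes the coefficient of $u^mv^n$ in $\sum_{k\ge0}(-1)^kP^{k+1}=G$. The last step contributes its coefficient in $\sum_{k\ge0}(-1)^kP^kE=H$.

For the second claim, apply inclusion-exclusion only between $(i,j)$ and $(i+m,j+n)$, and sum over $\ell'$. Since the rows of $E$ sum to one, the result is $P_{ij}G_{mn}$, or $G_{mn}$ if $i=0$. Now sum over $j$ and divide by the survival probability $\sum_jP_{ij}$. ∎

Other conventions at the ends of the sequence, such as those of [2], alter only the first and last blocks in Lemma 3.5. The numbers $G_{mn}$ are therefore the interior gap probabilities approximated in [2, 3, 11].

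**Example 4.2.** At $t=0$ we have $P=uv/(1-uv)$ and $G=uv$. Differentiating with $\partial_tG=(1+P)^{-2}\partial_tP$ gives

$$G=uv+t\,uv\Big(\sum_k\lambda_kv^k+\sum_k\mu_ku^k-\lambda-\mu\Big)+O(t^2)$$

coefficientwise, as expected for a single event.

Although $G$ is an alternating sum, the inversion is stable. Let $\|\cdot\|$ be the sum of the absolute values of the coefficients with $m,n\le L$. This seminorm is submultiplicative.

**Proposition 4.3.** Let $J\ge L$, and let $\eta=\Pr(Y_t>J\mid Y_0=L)$. Compute $G'$ and $H'$ as in Theorem 4.1 from the matrix exponentials of the $J\times J$ corners of $tQ^{(0)}$ and $tQ^{(1)}$. If $L\eta\le1/4$, then

$$\|G-G'\|\le8L\eta,\qquad\|H-H'\|\le10L^2\eta .$$

For fixed rates and $t$, accuracy $\delta$ is thus reached in a number of arithmetic operations polynomial in $L$ and $1/\delta$. For the GGI model the number is polynomial in $L$ and $\log(1/\delta)$.

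*Proof.* The corner exponentials $P',E'$ describe the chains killed on exceeding $J$. Hence $\|P-P'\|$ and $\|E-E'\|$ are at most $L\eta$. Since $G-G'=(1-G)(1-G')(P-P')$ and $\|G\|\le1$, we get

$$\|G-G'\|\le2\,(2+\|G-G'\|)\,L\eta,$$

which gives the first bound. The second follows from $H-H'=(1-G)(E-E')+(G'-G)E'$ and $\|E'\|\le L$.

Markov's inequality gives $\eta=O(L/J)$. In the GGI model, the generating function of $Y_t$ solves an autonomous differential equation that is analytic near its fixed point $1$. It is therefore finite at some $z>1$, and $\eta\le C^Lz^{-J}$ for a constant $C$. ∎

## 5. Closed-form solution for geometric indel lengths

From now on we consider the GGI model. We treat both distance chains at once. Fix $\varepsilon\in\{0,1\}$ and $\operatorname{Re}s>0$, and put

$$\alpha=\lambda+\mu x,\qquad\beta=\mu+\lambda y,\qquad\mu_\varepsilon=(1-\varepsilon)\mu,\qquad\kappa=(1-x)\big(\mu_\varepsilon+(1-y)s\big).$$

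Note that $\beta-\alpha y=\mu(1-xy)>0$ and $\alpha-\beta x=\lambda(1-xy)>0$. For $m\ge1$, let

$$\begin{aligned}a_m&=\alpha(m-1)+\lambda+x(s+\mu_\varepsilon),\qquad b_m=\beta m+ys,\\ d_m&=(\alpha+\beta)(m-1)+\lambda+\mu_\varepsilon+s\,(1+xy\,\mathbf 1_{m\ge2}).\end{aligned}$$

The numbers $a_m$ and $b_m$ are nonzero, and $d_m=a_m+b_{m-1}+\kappa$ for $m\ge2$. Define the tridiagonal operator

$$(Tg)_m=d_mg_m-a_mg_{m+1}-\mathbf 1_{m\ge2}\,b_{m-1}g_{m-1}.$$

**Lemma 5.1.** Let $g$ be bounded, let $f_m=g_m-xg_{m+1}$, and let $r=(s-Q^{(\varepsilon)})f$. With $r_0=0$, we have $r_m-yr_{m-1}=(Tg)_m$ for all $m\ge1$.

*Proof.* By telescoping, $\sum_{k\ge1}x^{k-1}f_{m+k}=g_{m+1}$. The insertion part of $(Q^{(\varepsilon)}f)_m$ is therefore $\lambda m(g_{m+1}-g_m)$. The deletion part is

$$X_m=\mu(1-y)\sum_{n<m}ny^{m-n-1}f_n-\mu mf_m+\varepsilon\mu\sum_{n\le m}y^{m-n}f_n .$$

It satisfies $X_m-yX_{m-1}=\mu(m-1)f_{m-1}-\mu(m-\varepsilon)f_m$. With $f_0=0$, we obtain

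$$\begin{aligned}r_m-yr_{m-1}={}&s(f_m-yf_{m-1})-\lambda m(g_{m+1}-g_m)+\lambda y(m-1)(g_m-g_{m-1})\\&-\mu(m-1)f_{m-1}+\mu(m-\varepsilon)f_m .\end{aligned}$$

The coefficients of $g_{m+1}$, $g_m$ and $g_{m-1}$ are $-a_m$, $d_m$ and $-\mathbf 1_{m\ge2}b_{m-1}$. ∎

We next find a bounded solution of the recurrence. Put

$$p_0=\frac{ys}{\beta},\qquad p_3=\frac{a_1}{\alpha}-p_0,\qquad\zeta=\frac\kappa\alpha,$$

and, if $\alpha\neq\beta$, put $p_1=\kappa/(\beta-\alpha)$ and $p_2=p_3-p_1$. Let $\mathrm B$ be the beta function, ${}_2F_1$ the Gauss function and $U$ the Tricomi function. Define

$$g_m=\begin{cases}\mathrm B(m+p_0,p_1)\;{}_2F_1(1-p_2,\,m+p_0;\,m+p_0+p_1;\,\alpha/\beta),&\alpha<\beta,\\[3pt] \Gamma(m+p_0)\;U(m+p_0,\,2-p_3,\,\zeta),&\alpha=\beta,\\[3pt] (\beta/\alpha)^m\,\mathrm B(m+p_0,p_2)\;{}_2F_1(1-p_1,\,m+p_0;\,m+p_0+p_2;\,\beta/\alpha),&\alpha>\beta.\end{cases}\tag{2}$$

**Lemma 5.2.** The sequence (2) is bounded and satisfies $(Tg)_m=0$ for $m\ge2$. Moreover, $W:=(Tg)_1=d_1g_1-a_1g_2$ is nonzero.

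*Proof.* Let $\Delta(z)=(1-z)(\beta-\alpha z)$ and $z_*=\min(1,\beta/\alpha)$, so that $z_*>y$. Put

$$\nu(z)=-\lambda(1-z)-\mu_\varepsilon(1-xz)-s\,\frac{(1-xz)(z-y)}{z}.$$

Let $\omega$ be a nonzero solution of $\omega'/\omega=\nu/\Delta$ on $(0,z_*)$. The residue of $\nu/\Delta$ at $0$ is $p_0$. Also $\nu(1)=-\kappa$, and $\nu/\Delta\sim a_1/(\alpha z)$ at infinity. Partial fractions therefore give, up to a constant,

$$\omega=z^{p_0}(1-z)^{p_1}(\beta-\alpha z)^{p_2}\quad(\alpha\ne\beta),\qquad\omega=z^{p_0}(1-z)^{p_3}e^{-\zeta/(1-z)}\quad(\alpha=\beta).$$

Near $0$, the function $\omega$ is bounded. Near $z_*$ we have $\operatorname{Re}\nu\le-c<0$, so $|\omega|'\le-c|\omega|/\Delta$. Hence $\omega/\Delta$ is integrable, and $\omega\to0$ at $z_*$.

Euler's integral for ${}_2F_1$ and the Laplace integral for $U$ [16, 15.6.1 and 13.4.4] show that, after a normalization of $\omega$,

$$g_m=\int_0^{z_*}z^{m-1}\,\frac{\omega(z)}{\Delta(z)}\,dz .$$

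Here one substitutes $z=\beta z'/\alpha$ if $\alpha>\beta$, and $z=z'/(1+z')$ if $\alpha=\beta$. So $g$ is bounded. It is not identically zero, since a nonzero integrable function on a compact interval has a nonzero moment.

For $m\ge2$, expanding both sides gives

$$d_mz-a_mz^2-b_{m-1}=(1-z)(a_mz-b_{m-1})+\kappa z=-(m-1)\Delta(z)-z\nu(z).$$

Consequently $(Tg)_m=-\int_0^{z_*}(z^{m-1}\omega)'\,dz=0$.

Suppose that $W=0$. Lemma 5.1 then gives $r=0$, and Lemma 3.4 gives $f=0$. Thus $g_m=xg_{m+1}$ for all $m$. A bounded sequence with this property vanishes, which is a contradiction. ∎

Finally, define rational functions of $s$ by

$$\varphi_1=1,\qquad a_m\varphi_{m+1}=d_m\varphi_m-\mathbf 1_{m\ge2}\,b_{m-1}\varphi_{m-1},\qquad\varrho_n=\prod_{j=1}^{n-1}\frac{a_j}{b_j}.$$

**Theorem 5.3 (Exact solution of the GGI model).** For all $\lambda,\mu>0$ and $0\le x,y<1$, let

$$K_{mn}=\frac{\varrho_n\,\varphi_{\min(m,n)}\,g_{\max(m,n)}}{W}.$$

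Then

$$\widehat P^{(\varepsilon)}_{mn}(s)=K_{mn}-xK_{m+1,n}-yK_{m,n+1}+xyK_{m+1,n+1}.\tag{3}$$

For $t>0$ and any $\sigma>0$,

$$P^{(\varepsilon)}_{mn}(t)=\lim_{S\to\infty}\frac1{2\pi i}\int_{\sigma-iS}^{\sigma+iS}e^{st}\,\widehat P^{(\varepsilon)}_{mn}(s)\,ds .\tag{4}$$

Every alignment probability is the explicit polynomial in these numbers given by (1).

*Proof.* Let $C_m=a_m(\varphi_{m+1}g_m-\varphi_mg_{m+1})$. Then $C_1=W$. For $m\ge2$, the recurrences for $\varphi$ and $g$ give $C_m=(b_{m-1}/a_{m-1})C_{m-1}$. Hence $C_n=W/\varrho_n$.

Fix $n$. The column $K_{\cdot n}$ is bounded. The sequence $TK_{\cdot n}$ vanishes at $m<n$ because $T\varphi=0$, and at $m>n$ by Lemma 5.2. At $m=n$ it equals $\varrho_nC_n/W=1$. Thus $TK_{\cdot n}=e_n$, the $n$-th unit vector.

Apply Lemma 5.1 to the bounded sequence $K_{\cdot n}-yK_{\cdot,n+1}$. The resulting $f$ is the right side of (3). The resulting $r$ satisfies $r_m-yr_{m-1}=\delta_{mn}-y\delta_{m,n+1}$, so $r=e_n$. Lemma 3.4 now gives (3).

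The function $P^{(\varepsilon)}_{mn}$ is bounded, and it is continuously differentiable by the backward equation. So the Laplace inversion formula (4) applies. ∎

## 6. Application example case study: the symmetric model

Let $\lambda=\mu$, $x=y>0$ and $\varepsilon=0$. Then $\alpha=\beta=\lambda(1+x)$ and $p_3=1$. Writing $p=p_0=xs/\alpha$, we have

$$a_m=b_m=\alpha(m+p),\qquad\zeta=\frac{(1-x)(\lambda+(1-x)s)}{\alpha},\qquad g_m=\Gamma(m+p)\,U(m+p,1,\zeta).$$

The contiguous relation [16, 13.3.7] gives

$$W=\alpha\,\Gamma(1+p)\,\Omega(s),\qquad\Omega(s):=U(p,1,\zeta)-xp\,U(1+p,1,\zeta).$$

**Example 6.1.** The probability that a surviving residue is still immediately followed by its ancestral neighbour is $G_{11}=P_{11}$. Substituting $g_2=(d_1g_1-W)/a_1$ in (3) gives

$$\int_0^\infty e^{-st}G_{11}(t)\,dt=\frac{1}{(\alpha+xs)^2}\left[x(2\lambda+xs)+\frac{\lambda(1-x)^2}{1+x}\,\frac{U(1+p,1,\zeta)}{\Omega(s)}\right].$$

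In this model the contour integral can be moved to the real axis. Put $\xi_0=\lambda/(1-x)$ and $\chi_m=\varphi_m-x\varphi_{m+1}$, and define the countable closed set

$$\mathcal Z=\{\xi_0\}\cup\{\alpha j/x:j\ge1\}\cup\{\xi\in[0,\xi_0):\Omega(-\xi)=0\}.$$

**Proposition 6.2.** With the quantities under the integral evaluated at $s=-\xi+i0$,

$$P_{mn}(t)=\int_{\xi_0}^\infty e^{-\xi t}\,\frac{\chi_m\,\chi_n\,e^{\zeta}}{\alpha\,\Gamma(1+p)^2\,|\Omega|^2}\,d\xi+\sum_{\xi\in\mathcal Z}e^{-\xi t}\lim_{h\downarrow0}ih\,\widehat P_{mn}(-\xi+ih).$$

*Proof.* By Lemma 3.4, $P(t)$ is symmetric. Being substochastic, it is a self-adjoint contraction semigroup on $\ell^2$. Hence $P_{mn}(t)=\int e^{-\xi t}\,dM_{mn}(\xi)$ for a finite signed measure on $[0,\infty)$. By analytic continuation, (3) gives its Stieltjes transform in the upper half-plane.

The recurrence shows that $g_m-g_1\varphi_m$ is $W$ times a real rational function of $s$. Therefore $\widehat P_{mn}-\chi_m\chi_n\,g_1/W$ is a real rational function, with poles only among the points $-\alpha j/x$.

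For $\xi<\xi_0$ outside $\mathcal Z$ we have $\zeta>0$, and the boundary values of $\widehat P_{mn}$ are real and continuous.

For $\xi>\xi_0$ outside $\mathcal Z$ we have $\zeta<0$. The logarithmic series [16, 13.2.9] gives $\operatorname{Im}g_m=-\pi M_m$, where $M_m={}_1F_1(m+p;1;\zeta)$. For $M(a)={}_1F_1(a;1;\zeta)$ and $U(a)=U(a,1,\zeta)$ we use the standard identities

$$aM(a+1)=aM+\zeta M',\qquad a^2U(a+1)=aU+\zeta U',\qquad\Gamma(a)\,\zeta\,(UM'-MU')=e^\zeta .$$

They yield $(1+p)(M_2g_1-M_1g_2)=e^\zeta$. Hence

$$\operatorname{Im}(g_1\overline W)=-a_1\operatorname{Im}(g_1\overline{g_2})=-\pi\alpha e^\zeta .$$

In particular $W\neq0$, and $-\pi^{-1}\operatorname{Im}(g_1/W)=\alpha e^\zeta/|W|^2$. Stieltjes inversion gives the stated density outside $\mathcal Z$. The atoms on $\mathcal Z$ are the stated limits. ∎

As a check, set $x=0$ in the integral. For $m=n=1$ the density becomes $\lambda^{-1}e^{1-\xi/\lambda}$, and the integral equals $e^{-\lambda t}/(1+\lambda t)$. This agrees with Example 2.1.

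## 7. Application example case study: long gaps and finite-state machines

We return to general parameters and assume $x>0$. Put

$$V(z)=\frac{z(1-z)(\beta-\alpha z)}{(1-xz)(z-y)},\qquad q(z)=\frac{\mu(1-y)z}{(z-y)^2},\qquad z^*=\max(1,\beta/\alpha)<\frac1x .$$

The function $\theta(z)=\int_z^{1/x}dz'/V(z')$ decreases from $\infty$ to $0$ on $(z^*,1/x)$. Let $R(\cdot)$ be its inverse, with $R(0)=1/x$, and put $\Lambda(t)=\int_0^tq(R(t'))\,dt'$.

**Theorem 7.1 (Long gaps).** Fix $t>0$ and write $R=R(t)$. As $n\to\infty$,

$$G_{1n}(t)=e^{-\Lambda(t)}\sqrt{\frac{\lambda(1-x)R}{2\pi x^3\,V(R)}}\;n^{-3/2}R^{-n}\,\big(1+O(n^{-1/2})\big).$$

If $y>0$ (with $x\geq0$ arbitrary), the same formula holds for $G_{n1}(t)$ with $(\lambda,x)$ and $(\mu,y)$ exchanged.

*Proof.* We have $G_{1n}=P_{1n}$ and $G_{n1}=P_{n1}$. By Lemma 3.4, it suffices to prove the first claim. Let

$$F(z,t)=\sum_nP_{1n}(t)z^n,\qquad c(t)=\sum_nP_{1n}(t)y^{n-1}.$$

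*Step 1: the evolution equation.* For $y<r<1/x$ we have $\sum_n|Q^{(0)}_{jn}|r^n=O(jr^j)$. We may therefore sum the forward equations wherever $y<|z|<r<1/x$ and $F(r,\cdot)$ is locally bounded. This applies in particular for $y<|z|<1$. The deletions contribute $\mu(1-y)\,z\,\partial_z\big[(F-zc)/(z-y)\big]$, and we obtain

$$\partial_tF=V(z)\,\partial_zF-q(z)\,(F-yc),\qquad F(z,0)=z .$$

Let $Z$ solve $Z'=V(Z)$ with $Z(0)=z$, and let $I(\sigma)=\int_0^\sigma q(Z)$. Suppose that the equation holds along $(Z(\sigma),t-\sigma)$ for $0\le\sigma\le\sigma_0$. Integrating along this characteristic gives

$$F(z,t)=e^{-I(\sigma_0)}F\big(Z(\sigma_0),t-\sigma_0\big)+y\int_0^{\sigma_0}e^{-I(\sigma)}\,q(Z(\sigma))\,c(t-\sigma)\,d\sigma.\tag{5}$$

*Step 2: the disc of convergence.* A trajectory started in $(y,z_*)$ stays there, so (5) holds on this interval with $\sigma_0=t$. A trajectory started in $(y,R(t))$ stays in $(y,1/x)$ up to time $t$. The right side of (5), with $\sigma_0=t$, is thus real-analytic in $z$ on $(y,R(t))$, and jointly continuous in $(z,t)$.

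By Pringsheim's theorem, a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. Hence $F(\cdot,t)$ converges for $|z|<R(t)$, and (5) holds on $(y,R(t))$. Step 1 now applies throughout $y<|z|<R(t)$.

*Step 3: the points $z_0\ne R$ with $|z_0|=R$.* On $y<|z|<1/x$,

$$V(z)/z=\sum_k\lambda_kz^k+\sum_k\mu_kz^{-k}-\lambda-\mu .$$

Hence $|Z|'\le V(|Z|)$, with strict inequality unless $Z>0$. The function $\sigma\mapsto R(t-\sigma)$ satisfies this relation with equality.

Fix a small $\sigma_0>0$. For $z$ near $z_0$ with $|z|<R$, comparison gives $|Z(\sigma)|<R(t-\sigma)$ on $[0,\sigma_0]$, so (5) is valid. For $z=z_0$, the strict inequality gives $|Z(\sigma_0)|<R(t-\sigma_0)$. The right side of (5) therefore continues $F(\cdot,t)$ analytically across $z_0$.

*Step 4: the point $R$.* Near $1/x$ we have $V(z)\sim\lambda(1-x)x^{-3}(1/x-z)^{-1}$. So $R(\tau)$ and $\Lambda(\tau)$ are analytic functions of $\sqrt\tau$ near $0$, with

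$$R(\tau)=1/x-c_0\sqrt\tau+O(\tau),\qquad c_0=\sqrt{2\lambda(1-x)/x^3},\qquad\Lambda(\tau)=O(\tau).$$

Put $w=\theta(z)-t$. For real $z$ slightly below $R$ we have $Z(\sigma)=R(t-\sigma+w)$. With $\Phi(\tau)=q(R(\tau))e^{\Lambda(\tau)}$, equation (5) becomes

$$F(z,t)=e^{-\Lambda(t+w)}\Big[R(w)\,e^{\Lambda(w)}+y\int_0^t\Phi(\tau+w)\,c(\tau)\,d\tau\Big].$$

The right side is analytic for small $w$ with $|\arg w|<3\pi/4$. In this sector $|\Phi'(\tau+w)|=O(\tau^{-1/2})$, so the integral differs from its value at $w=0$ by $O(|w|)$. Since $w=(R-z)/V(R)+O((R-z)^2)$, we obtain

$$F(z,t)=F(R,t)-c_0\,e^{-\Lambda(t)}\sqrt{R/V(R)}\;\sqrt{1-z/R}+O(|1-z/R|).$$

By Steps 2–4, $F(\cdot,t)$ is analytic in a disc of radius larger than $R$ from which an acute sector at $R$ is removed. The transfer theorem [13, Theorems VI.1 and VI.3] applies to such domains. It converts $-\sqrt{1-z/R}$ into coefficients $(2\sqrt\pi)^{-1}n^{-3/2}R^{-n}(1+O(1/n))$, and the error term into $O(n^{-2}R^{-n})$. ∎

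The cost $-\log G_{1n}$ of a long insertion is thus $n\log R+\frac32\log n+O(1)$. It has a logarithmic term even though single indels have geometric lengths.

By a *finite-state machine* we mean a finite weighted automaton over the alignment columns $\mathsf M$ (match), $\mathsf I$ (insertion) and $\mathsf D$ (deletion). Pair hidden Markov models are of this kind. We call the machine *exact at time $t$* if the probability of each alignment equals the total weight of the words representing it.

**Corollary 7.2.** For any $t>0$, the GGI model has an exact finite-state machine if and only if $x=y=0$.

*Proof.* If $x=y=0$, the model is TKF91, whose machine is well known [17].

Let $x>0$. The word $\mathsf M\mathsf I^{n-1}\mathsf M$ is the only word representing its alignment. By (1), this alignment has probability $G_{11}G_{1n}H_{11}$, and $G_{11}H_{11}=P_{11}E_{11}>0$. An exact machine would express $G_{1n}$ through the powers of a finite matrix, so $\sum_nG_{1n}z^n$ would be rational. By Theorem 7.1, this series stays bounded as $z\uparrow R$, while its derivative does not. No rational function behaves in this way.

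If $y>0$, use the words $\mathsf M\mathsf D^{n-1}\mathsf M$ instead. ∎

## 8. Conclusion and outlook

The alignment probabilities of the long indel model are determined by two one-dimensional Markov chains and a division of power series. For geometric lengths, equations (1)–(4) give them explicitly for all parameters, with no reversibility assumption. Corollary 7.2 shows that the finite-state approximations in use cannot be made exact by adding states. Proposition 4.3 provides reference values, with error bounds, against which they can be tested.

Two questions remain. For other length distributions, such as power laws, we have an exact reduction and an algorithm but no closed form. We have also treated only one ancestor and one descendant. It would be interesting to know whether a similar reduction holds for alignments of several sequences related by a tree.
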